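# The optimal rate of randomness extraction from two dependent sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zimand showed that two infinite sequences of randomness rate τ and sufficiently small linear dependency αn compute a sequence of rate close to 1. We determine the exact trade-off. For all 0 < α < τ < 1, the largest effective dimension that can be guaranteed is max{τ, 1 − α/(2τ)}. A truth-table reduction attains this value, and there is a single pair of inputs on which no Turing reduction exceeds it. We also answer Zimand's question on extracting a sequence that has high rate conditioned on either input.

## 1. Introduction

Let C and K denote plain and prefix-free Kolmogorov complexity, and let $\dim z=\liminf_n K(z{\restriction}n)/n$. Following [9], a sequence x has *rate at least τ* if $C(x{\restriction}n)\ge\tau n$ for all large n. Call (x,y) a *(τ,α)-pair* if both sequences have rate at least τ and, for all large n and k,

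$$C(x{\restriction}n)+C(y{\restriction}k)-C(x{\restriction}n\;y{\restriction}k)\le\alpha\max(n,k).$$

The best dimension that can be guaranteed, even when the reduction may depend on the pair, is

$$R(\tau,\alpha)=\inf_{(\tau,\alpha)\text{-pairs }(x,y)}\ \sup_{z\le_T x\oplus y}\dim z .$$

### Previous results

Miller [7] constructed a sequence of dimension 1/2 that computes no sequence of higher dimension. Zimand [8] showed that two sequences of positive rate and logarithmic dependency compute a sequence of dimension 1.

For linear dependency, the best result I know is the main theorem of [9]: for all τ, δ > 0 there is α > 0 such that a truth-table reduction maps every (τ,α)-pair to a sequence of rate at least 1 − δ. Its proof takes α = 0.97τδ²/(48B), where B > 1 is a block-growth constant. That paper ends by asking whether one can obtain, even from independent inputs, a sequence of high rate conditioned on either input.

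More is known for strings of one fixed length n. Up to logarithmic terms, one can extract 2τn bits of complexity (2τ − α)n [9], or τn bits of complexity (τ − α)n given either input [10]. A fixed total computable extractor must in general lose αn bits [10]; see also the survey [11]. These results do not control all prefixes of one infinite output, and the impossibility results do not apply to nonuniform Turing reductions.

Recently Li [6] constructed explicit two-source extractors with linear output and exponentially small error for every constant entropy rate. That work concerns efficient extraction at a fixed length. Our reductions use exhaustive search.

### New results

**Theorem 1.** *Let τ ∈ (0,1) and α > 0 be rational, and suppose that α < τ or τ ≥ 1/2. Then*

$$R(\tau,\alpha)=\rho:=\max\Big\{\tau,\ 1-\frac{\alpha}{2\tau}\Big\}.$$

*More precisely:*

*(a) One truth-table reduction maps every (τ,α)-pair to a sequence of dimension at least ρ.*

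*(b) There is a (τ,α)-pair (x,y) such that every $z\le_T x\oplus y$ has dimension at most ρ.*

Thus, for δ < min(1/2, 1 − τ), Zimand's theorem holds for every α < 2τδ and fails for every α > 2τδ. For τ ≥ 1/2, a dimension above τ can be guaranteed exactly when α < 2τ(1 − τ). In the remaining range, τ < 1/2 and α ≥ τ, we obtain only τ ≤ R ≤ 1/2.

Part (a) follows from a sharper statement, which achieves the fixed-length bound at all lengths simultaneously. Put I(u:v) = K(u) + K(v) − K(u,v) and $I_n=I(x{\restriction}n:y{\restriction}n)$.

**Theorem 2.** *Uniformly in rational τ ∈ (0,1), there is a truth-table reduction that computes the first m(n) = 2τn − O(log n) bits of its output z from the first n bits of x and y, with the following property. If (x,y) is a (τ,α)-pair for some α < τ, then*

$$K(z{\restriction}m(n))\ge m(n)-I_n-O(\log n).$$

The reduction does not depend on α. In particular, dependency o(n) gives dimension 1.

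**Theorem 3.** *There is a similar reduction with m(n) = τn − O(log n) such that, whenever x and y have rate at least τ,*

$$K(z{\restriction}m(n)\mid y{\restriction}n)\ge m(n)-I_n-O(\log n),$$

$$K^y(z{\restriction}m(n))\ge m(n)-\big(K(x{\restriction}n)-K^y(x{\restriction}n)\big)-O(\log n).$$

*The same z satisfies these inequalities with x and y interchanged.*

Calude and Zimand [1] call x and y *independent* if each, used as an oracle, lowers the complexities of the other's prefixes by only O(log n). For such inputs of rate at least τ, Theorem 3 gives a sequence of dimension 1 relative to x and relative to y. This answers the question in [9].

### Methods

We use balanced tables [8,9,10], the decomposition into flat sources [2], and the passage from extractors to Kolmogorov complexity [3]. Instead of cutting the inputs into blocks, we use nested tables whose errors are summable over all lengths.

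The construction for Theorem 1(b) follows the pattern of bushy-tree forcing [4,5], in which a condition is a stem together with a small c.e. set to be avoided. Smallness is measured here by a capacity that encodes both the rate and the dependency constraints. The value ρ comes from a finite compression lemma, Lemma 10.

## 2. Preliminaries

Write $\Omega_n=\{0,1\}^n$, and write ⪯ for the prefix order. Logarithms are binary, and O(log n) means O(log(n+2)). We use the following standard facts.

* On strings of length O(n), the complexities C and K agree up to O(log n), and K(u,v) = K(v) + K(u|v) ± O(log n). The latter identity, symmetry of information, also holds conditionally.
* K(uu′) ≤ K(u) + K(u′) + O(1) and K(u) ≤ |u| + 2 log(|u|+1) + O(1).
* Kraft's inequality: $\sum_u2^{-K(u\mid v)}\le1$.
* The coding theorem: if p ≥ 0 is lower semicomputable and has finite sum, then K(u) ≤ −log p(u) + O(1).

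A *semimeasure* is a nonnegative function μ on strings with μ(∅) ≤ 1 and μ(u) ≥ μ(u0) + μ(u1). An example is $a(u)=\sum_{u'\succeq u}2^{-K(u')}$. Applying the coding theorem to a(u)/(|u|+1)² gives

$$2^{-K(u)}\le a(u)\le O\big((|u|+1)^2\big)\,2^{-K(u)}.\tag{1}$$

**Lemma 4.** *Uniformly in a computable function c from strings to positive rationals, there is a lower semicomputable semimeasure $a^c\le c$ such that $a^c(u)=a(u)$ whenever a(u′) ≤ c(u′) for all u′ ⪯ u.*

*Proof.* Let $0=a_0\le a_1\le\cdots$ be the natural computable approximations to a. They are rational-valued semimeasures. Put

$$a^c(u)=\sup\{a_s(u): a_s(u')\le c(u')\text{ for all }u'\preceq u\}.$$

If stages s and t are allowed for u0 and u1 respectively, then max(s,t) is allowed for u. Hence $a_s(u0)+a_t(u1)\le a^c(u)$, and $a^c$ is a semimeasure. The other properties are immediate. ∎

## 3. Extraction

### 3.1 Nested tables

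Take r = 2τ for Theorem 2 and r = τ for Theorem 3. Put

$$S_n=2^{\lfloor\tau n\rfloor},\qquad m(n)=\max_{0\le j\le n}\big(\lfloor rj\rfloor-9\lceil\log(j+1)\rceil\big).$$

Then m(0) = 0, m(n) ≤ rn, m(n) ≤ m(n+1) ≤ m(n) + 2, and m(n) = rn − 9 log(n+1) + O(1).

We construct maps $F_n:\Omega_n^2\to\Omega_{m(n)}$ such that $F_n(u,v)$ extends $F_{n-1}(u^-,v^-)$, where the minus sign deletes the last bit. The reduction is defined by

$$z{\restriction}m(n)=F_n(x{\restriction}n,y{\restriction}n).$$

For a function h(u,v,w) on $\Omega_n^2\times\Omega_{m(n)}$, let $h^F(u,v)=h(u,v,F_n(u,v))$. Let $\bar h(u,v)$ be the average of h(u,v,w) over all w extending $F_{n-1}(u^-,v^-)$.

A *test* T is a set of outputs w, a set of pairs (u,w), or a set of pairs (v,w). We write |T| for the size of this set, and we also regard T as an indicator function of (u,v,w).

**Lemma 5.** *The maps $F_n$ can be chosen computably so that, for all n ≥ 1, all $U,V\subseteq\Omega_n$ of size at most $S_n$, and all tests T,*

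$$\sum_{U\times V}T^F\le(1+n^{-2})\sum_{U\times V}\bar T+6n^3(S_n+|T|).\tag{2}$$

*Proof.* Given $F_{n-1}$, choose the new bits of all the values $F_n(u,v)$ independently and uniformly. The left side X of (2) is a sum of independent Bernoulli variables, with mean $E=\sum\bar T$. For θ = n⁻² we have

$$\mathbb E\,e^{\theta X}\le e^{(e^\theta-1)E}\le e^{\theta(1+\theta)E}.$$

By Markov's inequality, (2) fails with probability at most $e^{-6n(S_n+|T|)}$.

There are at most $(2^n+1)^{2S_n}\le2^{4nS_n}$ pairs U,V, and at most $3\cdot2^{3nt}$ tests of size t. The total failure probability is therefore at most

$$3\cdot2^{-2nS_n}\sum_{t\ge0}2^{-3nt}\le 6/7.$$

So a suitable $F_n$ exists, and exhaustive search finds one. ∎

**Lemma 6.** *Let H ≥ 1, let $f:\Omega_n\to[0,H/S_n]$ have sum at most 1, and let h ≥ 0. Then*

$$\sum_{u,v}f(u)f(v)h^F(u,v)\le(1+n^{-2})\sum_{u,v}f(u)f(v)\bar h(u,v)+6n^3H^2\,\Delta$$

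*in each of the following cases:*

*(i) h depends only on w, and $\Delta=\max h/S_n+\sum_wh(w)/S_n^2$.*

*(ii) h depends only on (v,w), and $\Delta=(2/S_n)\max_v\sum_wh(v,w)$. The same holds with u in place of v.*

*Proof.* Fix U,V of size at most $S_n$. Apply (2) to the test {h > t}, restricted to v ∈ V in case (ii), and integrate over 0 ≤ t ≤ max h. This gives

$$\sum_{U\times V}h^F\le(1+n^{-2})\sum_{U\times V}\bar h+6n^3S_n^2\Delta .$$

The function $S_nf/H$ takes values in [0,1], and its sum is at most the integer $S_n$. It is therefore a convex combination of indicators of sets of size at most $S_n$. Average over U and V independently using this combination, and multiply by $H^2/S_n^2$. ∎

Now let x and y have rate at least τ. By (1), there is a positive integer $c_1$ such that $a(x{\restriction}n)$ and $a(y{\restriction}n)$ are at most $H_n/S_n$ for all n, where $H_n=c_1(n+1)^2$. Lemma 4 gives a lower semicomputable semimeasure μ such that

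* $\mu(u)\le H_{|u|}/S_{|u|}$ for every u;
* $\mu(u)\ge2^{-K(u)}$ for every prefix u of x or y.

We apply Lemma 6 with f = μ. Implicit constants in the rest of this section may depend on x, y and the fixed parameters.

### 3.2 Proof of Theorem 2

Choose a rational β with α < β < τ, and put γ = 1 − β/(2τ). For an integer d ≥ 1, let

$$c_d(w)=2^{d-\lfloor\gamma|w|\rfloor},\qquad \kappa_d=a^{c_d},\qquad E_n=2^{m(n)}\sum_{u,v\in\Omega_n}\mu(u)\mu(v)\,\kappa_d(F_n(u,v)).$$

Apply Lemma 6(i) to $h(w)=2^{m(n)}\kappa_d(w)$. We have

$$\max h\le2^{d+1+\beta n},\qquad\sum_wh(w)\le2^{m(n)},\qquad\bar h(u,v)\le2^{m(n-1)}\kappa_d(F_{n-1}(u^-,v^-)).$$

Since μ is a semimeasure, it follows that

$$E_n\le(1+n^{-2})E_{n-1}+O(n^7)\big(2^{d-(\tau-\beta)n}+n^{-9}\big).$$

The additive errors are summable, $\prod(1+n^{-2})$ converges, and $E_0\le1$. Hence $E_n=O(2^d)$, uniformly in n and d.

The function

$$(n,d,u,v)\mapsto\frac{2^{m(n)-d}\,\mu(u)\mu(v)\,\kappa_d(F_n(u,v))}{(n+1)^2d^2}$$

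is therefore lower semicomputable with finite sum. Applying the coding theorem at $(u,v)=(x{\restriction}n,y{\restriction}n)$ gives

$$-\log\kappa_d(z{\restriction}m(n))\ge m(n)-I_n-d-O(\log n+\log d),\tag{3}$$

with a constant independent of n and d.

We claim that, if d is large enough, then $a(w)\le c_d(w)$ for every prefix w of z. This is trivial for |w| ≤ d, and hence for |w| ≤ m(⌊d/2⌋).

Suppose it holds for |w| ≤ m(n), where n ≥ ⌊d/2⌋. Then $\kappa_d$ and a agree at $z{\restriction}m(n)$. Since $I_n\le\alpha n+O(\log n)$ and log d = O(log n), inequality (3) yields

$$-\log a(z{\restriction}m(n))\ge\gamma m(n)-d+(\beta-\alpha)n-O(\log n)\ge\gamma(m(n)+2)-d.$$

If d is large, the last step holds for all n ≥ ⌊d/2⌋. The function a is nonincreasing along z, and m(n+1) ≤ m(n) + 2. So the claim holds for |w| ≤ m(n+1), completing the induction.

Fix such a d. Then $\kappa_d=a$ along z, and (1) and (3) prove the theorem. ∎

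**Proof of Theorem 1(a).** If ρ = τ, output x. Otherwise α < τ, and Theorem 2 gives $K(z{\restriction}m(n))\ge(2\tau-\alpha)n-O(\log n)$. Since m(n) ≤ 2τn and m has bounded increments, dim z ≥ 1 − α/(2τ). ∎

### 3.3 Proof of Theorem 3

Fix n. For j ≤ n, $v\in\Omega_j$ and $w\in\Omega_{m(j)}$, put

$$q_j(v,w)=\sum_{\substack{v'\in\Omega_n\\ v'\succeq v}}\ \sum_{\substack{w'\in\Omega_{m(n)}\\ w'\succeq w}}\mu(v')2^{-K(w'\mid v')},\qquad E_j=2^{m(j)}\sum_{u,v\in\Omega_j}\mu(u)\,q_j(v,F_j(u,v)).$$

Kraft's inequality gives $\sum_wq_j(v,w)\le\mu(v)$. Apply Lemma 6(ii) at level j to $h(v,w)=2^{m(j)}q_j(v,w)/\mu(v)$, with 0/0 = 0.

Summing $q_j$ over the extensions of both arguments gives $q_{j-1}$, so the sum involving $\bar h$ is at most $E_{j-1}$. Also $\Delta\le2^{m(j)+1}/S_j=O(j^{-9})$. Thus

$$E_j\le(1+j^{-2})E_{j-1}+O(j^{-2}).$$

Since $E_0\le1$, we obtain, uniformly in n,

$$E_n=2^{m(n)}\sum_{u,v\in\Omega_n}\mu(u)\mu(v)\,2^{-K(F_n(u,v)\mid v)}=O(1).$$

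Now let $u=x{\restriction}n$, $v=y{\restriction}n$ and $w=F_n(u,v)$. The coding theorem gives

$$K(u,v)\le K(u)+K(v)+K(w\mid v)-m(n)+O(\log n),$$

which is the first inequality.

Since w is computable from u and v, symmetry of information now gives

$$K(u\mid v,w)\le K(u\mid v)-K(w\mid v)+O(\log n)\le K(u)-m(n)+O(\log n).$$

Hence $K^y(u)\le K^y(w)+K(u)-m(n)+O(\log n)$, which is the second inequality. The same argument applies with x and y interchanged. ∎

*Remark.* For the oracle conclusion, the hypothesis $I_n=O(\log n)$ alone would not suffice. Start with two mutually random sequences and insert the bits of each into the other at positions 1, 2, 4, 8, …. The resulting x and y have dimension 1 and $I_n=O(\log n)$, but each computes x ⊕ y.

## 4. Optimality against all Turing reductions

We prove the assertion of Theorem 1(b) for all rational 0 < α ≤ τ < 1. This suffices: if α > τ ≥ 1/2, a (τ,τ)-pair is also a (τ,α)-pair, and ρ = τ for both choices of parameters. The case α = τ also gives the bound R ≤ 1/2 stated after Theorem 1.

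Fix η = min(α, 1 − τ)/4.

### 4.1 Flows and capacity

A *node* $s=(s_1,s_2)$ is a pair of strings of the same length |s|, called its *level*. Prefixes and concatenation are taken coordinatewise. For a set B of nodes, let $B_s=\{t:st\in B\}$. Let $\lambda_L$ be the uniform probability distribution on level L.

Let π be a finitely supported function from nodes to nonnegative rationals, with total mass |π|. For $u,v\in\Omega_k$, let π[u,v] be the weight of the nodes extending (u,v). Put $\pi[u,*]=\sum_{v\in\Omega_k}\pi[u,v]$, and define $\pi[*,v]$ likewise.

Call π a *flow* if, for all k and all $u,v\in\Omega_k$,

$$\pi[u,*],\ \pi[*,v]<2^{-\tau k-\sqrt k},\qquad\pi[u,v]<2^{\alpha k-\sqrt k-K(u)-K(v)}.\tag{4}$$

Every flow has mass less than 1. Since K is upper semicomputable, the set of flows is computably enumerable (c.e.). Define

$$\operatorname{cap}(B)=\sup\{|\pi|:\pi\text{ is a flow supported on }B\}.$$

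Restrictions of flows are flows, so cap is monotone and subadditive.

A flow is *spread on level L* if it is supported on that level and $\pi(s)\le2^{-(2-\eta)L}$ for every s.

**Lemma 7 (padding).** *There is a rational $c_0\in(0,1)$ with the following property. Let π be a flow supported on levels at most L, and let $\pi^L$ distribute the weight of each node uniformly among its extensions on level L. Then $c_0\pi^L$ is a flow. Also, $c_0\lambda_L$ is a flow for every L.*

*Proof.* For k ≤ L and $u,v\in\Omega_k$,

$$\pi^L[u,*]\le\sum_{j\le k}2^{j-k}\pi[u{\restriction}j,*],\qquad\pi^L[u,v]\le\sum_{j\le k}4^{j-k}\pi[u{\restriction}j,v{\restriction}j].$$

Put i = k − j. We have $\sqrt k\le\sqrt j+\sqrt i$ and $K(u)\le K(u{\restriction}j)+i+2\log(i+1)+O(1)$, and similarly for v. The ratios of the two sums to the corresponding bounds in (4) are therefore at most

$$\sum_{i\ge0}2^{-(1-\tau)i+\sqrt i}\qquad\text{and}\qquad O(1)\sum_{i\ge0}(i+1)^42^{-\alpha i+\sqrt i}.$$

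Both series converge, which proves the first assertion. For the second, pad a small positive weight on the empty node and decrease $c_0$. ∎

For a fixed flow π, the flow $c_0\pi^L$ is spread once L is large enough.

**Lemma 8 (pasting).** *For all sufficiently large L, every flow π spread on level L and every set B of nodes satisfy*

$$\pi\{s:\operatorname{cap}(B_s)>2^{-\eta L}\}\le\operatorname{cap}(B).$$

*Proof.* For each such s on level L, choose a flow $\pi_s$ on $B_s$ of mass greater than $2^{-\eta L}$. Put $\Pi(st)=\pi(s)\pi_s(t)/|\pi_s|$. Then Π is supported on B, and its mass is the left side of the inequality. It remains to show that Π is a flow.

For k ≤ L, the inequalities (4) are inherited from π. For $u,v\in\Omega_L$ and $u',v'\in\Omega_k$,

$$\Pi[uu',*]\le2^{-(1-2\eta)L}\,2^{-\tau k-\sqrt k},$$

$$\Pi[uu',vv']\le2^{-(2-2\eta)L}\,2^{\alpha k-\sqrt k-K(u')-K(v')}.$$

The other marginal satisfies the same bound as the first. Now use 2η < min(α, 1 − τ), $\sqrt{L+k}\le\sqrt L+\sqrt k$, and K(uu′) ≤ L + K(u′) + O(log L), together with the same bound for vv′. These give (4) at level L + k, for all k, once L is large. ∎

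### 4.2 Conditions

Call a node σ of level n *rich* if K(σ) ≥ (2 − 2η)n. Call it *safe* if

$$K(\sigma_1),K(\sigma_2)\ge\tau n+\tfrac12\sqrt n\qquad\text{and}\qquad I(\sigma_1:\sigma_2)\le\alpha n-\tfrac12\sqrt n.$$

Fix a sufficiently large $N_0$, depending only on τ and α. A *condition* is a pair (σ,B) such that

* σ is rich and $|\sigma|\ge N_0$;
* B is a c.e. set of nodes closed under extension;
* $\operatorname{cap}(B_\sigma)\le2^{-\sqrt{|\sigma|}}$.

In a condition we have σ ∉ B, since otherwise $\operatorname{cap}(B_\sigma)\ge c_0$.

A condition (σ′,B′) *extends* (σ,B) if σ ⪯ σ′, B ⊆ B′, and every prefix of σ′ longer than σ is safe. This relation is transitive.

**Lemma 9 (extension).** *Let (σ,B) be a condition, let N = |σ|, and let π be a flow spread on a level L ≥ N². Outside a set of π-weight at most $\operatorname{cap}(B_\sigma)+2^{-\eta N}$, every s in the support of π satisfies*

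$$(\sigma s,B)\text{ is a condition extending }(\sigma,B),\quad\text{and}\quad\operatorname{cap}(B_{\sigma s})\le2^{-\eta L}.\tag{5}$$

*Proof.* By Lemma 8, the capacity bound fails on weight at most $\operatorname{cap}(B_\sigma)$. Discard those nodes. For the others the capacity requirement of a condition holds, since $\eta L\ge\sqrt{N+L}$.

Put b = ηN + 2. Discard also every s with a prefix (u,v) for which

$$\pi[u,*]<2^{-K(u\mid\sigma)-b},\quad\text{or}\quad\pi[*,v]<2^{-K(v\mid\sigma)-b},\quad\text{or}\quad\pi[u,v]<2^{-K(u,v\mid\sigma)-b}.$$

By Kraft's inequality, this removes weight at most $3\cdot2^{-b}<2^{-\eta N}$.

Let (u,v) be the level-k prefix of a remaining s, and put n = N + k. By (4),

$$K(u\mid\sigma)\ge\tau k+\sqrt k-b,\qquad K(u,v\mid\sigma)\ge K(u)+K(v)-\alpha k+\sqrt k-b.$$

Richness gives $K(\sigma_1)\ge(1-2\eta)N-O(\log N)$. By symmetry of information,

$$K(\sigma_1u)\ge(1-3\eta)N+\tau k+\sqrt k-O(\log n)\ge\tau n+\sqrt n-O(\log n).$$

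The same bound holds for $K(\sigma_2v)$. Moreover,

$$K(\sigma_1u)+K(\sigma_2v)\le2N+K(u)+K(v)+O(\log n),$$

$$K(\sigma_1u,\sigma_2v)\ge(2-2\eta)N+K(u,v\mid\sigma)-O(\log n).$$

Subtracting gives

$$I(\sigma_1u:\sigma_2v)\le3\eta N+\alpha k-\sqrt k+O(\log n)\le\alpha n-\sqrt n+O(\log n).$$

Thus all the new prefixes are safe. Finally,

$$K(s\mid\sigma)\ge-\log\pi(s)-b\ge(2-\eta)L-b.$$

Since σ is rich and L ≥ N², symmetry of information shows that σs is rich. ∎

Apply the lemma to $c_0\lambda_L$. As $N_0$ is large, **for every L ≥ N², at least half the nodes s on level L satisfy (5).** In particular, stems can be lengthened arbitrarily.

### 4.3 The compression lemma

**Lemma 10.** *Fix a rational ε > 0. Let N be sufficiently large, and put m = N³ and L = N⁴. Let F map a set containing at least half the nodes of level L into $\Omega_m$, and suppose K(F) ≤ 3N. Then there is a flow π, spread on level L and supported on dom F, such that*

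$$|\pi|\ge L^{-2}\qquad\text{and}\qquad|F(\operatorname{supp}\pi)|\le2^{(\rho+\varepsilon)m}.$$

*Proof.* Choose rationals τ′ ∈ (τ,1) and α′ ∈ (0,α) such that

$$\delta:=\min\{1-\tau',\ \alpha'/(2\tau')\}>1-\rho-\varepsilon/2.$$

Note that α′ < τ′. Put d = ⌊δm⌋ and $\lambda=\lambda_L$, and call the values of F *colors*. For the bound on colors it suffices to use $2^{m-d+o(m)}$ of them.

For 0 ≤ j ≤ L, call s ∈ dom F *j-heavy* if

$$\lambda\{t\in\operatorname{dom}F:\ t{\restriction}j=s{\restriction}j,\ F(t)=F(s)\}>4^{-j}\,2^{\alpha'j-d}.$$

The j-heavy nodes above any one node of level j have fewer than $2^{d-\alpha'j}$ colors. In particular, j-heavy nodes exist only if j < d/α′.

**Case 1: for some j, the set G of j-heavy nodes has λ(G) ≥ 1/(4(L+1)).**

Take the least such j. We will restrict the number of possible prefixes on level j.

Fix periodic sets of positions Q ⊆ P with densities α′ and τ′ respectively. Regard level L as a vector space over $\mathbb F_2$. Let V be the subspace of nodes (u,v) that satisfy, at every position i with N² < i ≤ j,

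$$u_i=v_i=0\ \text{ if }i\notin P,\qquad u_i=v_i\ \text{ if }i\in Q.$$

By averaging, G has relative density at least 1/(4(L+1)) in some coset of V. Let W be the first such coset, and let ν be the uniform distribution on W. The coset is computable from F, so K(W) = O(N).

For k ≤ L, let t be the number of integers in the interval (N², min(j,k)], and put h = k − (1 − τ′)t. Then h ≥ τ′k. For every level-k prefix (u,v) of a member of W,

$$\nu[u,*]=2^{-h+O(1)},\qquad\nu[*,v]=2^{-h+O(1)},\qquad\nu[u,v]=2^{-2h+\alpha't+O(1)}.$$

We also have $K(u),K(v)\le h+O(\sqrt k+1)$. This is clear when t = 0, since then h = k. When t > 0 we have k > N², and u is specified by W, k and an index of h + O(1) bits. The same applies to v.

Consequently,

$$\nu[u,*],\ \nu[*,v]\le2^{-\tau'k+O(1)},\qquad\nu[u,v]\le2^{\alpha'k-K(u)-K(v)+O(\sqrt k+1)}.$$

Since τ′ > τ and α′ < α, a constant multiple of ν is a flow, with a constant independent of N and F. Let π be its restriction to G. This flow has mass Ω(1/L). It is spread because $\nu(s)\le4^{j-L}$ and j = O(m) = o(L).

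The coset W has at most $2^{2N^2+(2\tau'-\alpha')j+O(1)}$ prefixes on level j. Above each, π uses fewer than $2^{d-\alpha'j}$ colors. The logarithm of the total number of colors is therefore at most

$$O(N^2)+d+2(\tau'-\alpha')j\ \le\ O(N^2)+\Big(\frac{2\tau'}{\alpha'}-1\Big)d\ \le\ O(N^2)+m-d.$$

**Case 2: there is no such j.**

Now the set G of nodes in dom F that are not j-heavy for any j has λ(G) ≥ 1/4. We will keep a random selection of its color classes, after splitting the large ones.

Split each color class of G into pieces of measure $2^{-m}$ and at most one smaller piece. There are at most $2^{m+1}$ pieces in all. Select each piece independently with probability $2^{-d}$, and let ν be $2^d\lambda$ restricted to the selected pieces.

Fix s ∈ G, let Y be its piece, and condition on Y being selected. For any set Z of nodes on level L, the conditional expectation of ν(Z) is at most

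$$\lambda(Z)+2^d\lambda(Z\cap Y).$$

Let $(u,v)=s{\restriction}k$. We obtain the following bounds on conditional expectations.

* The expectation of ν[u,v] is at most $2\cdot2^{(\alpha'-2)k}$, because s is not k-heavy.
* The expectations of $\nu[u,*]$ and $\nu[*,v]$ are at most $2\cdot2^{-\tau'k}$, because
$$2^d\min(2^{-k},2^{-m})\le2^{d-\tau'k-(1-\tau')m}\le2^{-\tau'k}.$$
* The expected number of selected pieces is at most $1+2^{m+1-d}$.

As k ranges from 0 to L, these statements concern 3L + 4 random variables. Put M = 2(3L + 4). Call s *typical* if its piece is selected and each of these variables is at most M times its stated bound.

By Markov's inequality, s is typical with probability at least $2^{-d}/2$. The expected ν-weight of the typical nodes is therefore at least λ(G)/2 ≥ 1/8. Fix a selection for which this weight is at least 1/8, and let ν′ be the restriction of ν to the typical nodes.

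Any set of positive ν′-weight contains a typical node. Hence, for all k and all $u,v\in\Omega_k$,

$$\nu'[u,*],\ \nu'[*,v]\le2M\,2^{-\tau'k},\qquad\nu'[u,v]\le2M\,2^{(\alpha'-2)k}.$$

Since K(u), K(v) ≤ k + O(log k), the function π = cν′/M is a flow for a small rational constant c > 0. Its mass is Ω(1/L). It is spread because $\nu(s)\le2^{d-2L}$, and it uses at most $M(1+2^{m+1-d})$ colors. ∎

### 4.4 Defeating one reduction

Fix a Turing functional Φ. For a string w, let $T_w$ be the set of nodes on which Φ computes w as the first |w| output bits, querying only bits within the node. Put $D_m=\bigcup_{|w|=m}T_w$. These sets are uniformly c.e. and closed under extension.

**Lemma 11.** *For every rational ε > 0, every condition (σ,B) has an extension (σ′,B′) such that either*

*(i) $D_m\subseteq B'$ for some m, or*

*(ii) $\sigma'\in T_w$ for some w with |w| ≥ 1/ε and K(w) ≤ (ρ + 2ε)|w|.*

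*Proof.* Suppose no extension satisfies (i). Lengthen σ, keeping B fixed, until N = |σ| is large in terms of ε, Φ and an index of B. Put m = N³ and L = N⁴.

*Step 1: replace Φ by a finite coloring.* At least half the nodes s on level L satisfy (5). For any such s, the pair $(\sigma s,B\cup D_m)$ is not a condition, since it would be an extension satisfying (i). Only the capacity requirement can fail, so

$$\operatorname{cap}\big((B\cup D_m)_{\sigma s}\big)>2^{-\sqrt{N+L}}\ge2^{-N^2-1}.$$

By (5) and subadditivity, some $w\in\Omega_m$ has $\operatorname{cap}((T_w)_{\sigma s})\ge2^{-m}(2^{-N^2-1}-2^{-\eta L})$. In particular,

$$\operatorname{cap}\big((T_w)_{\sigma s}\big)>2^{-2m}.\tag{6}$$

Relation (6) is c.e. in (σ,s,w). Enumerate it, assigning to each s on level L the first $w\in\Omega_m$ found, until half the nodes have a value. This produces a finite function F computable from σ. Thus K(F) ≤ 2N + O(log N) ≤ 3N.

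*Step 2: choose a compressible color.* Search for a flow π with the properties in Lemma 10. One exists, and the search is effective because the set of flows is c.e. So the set F(supp π) is computable from σ, and each of its elements w satisfies

$$K(w)\le(\rho+\varepsilon)m+O(N)\le(\rho+2\varepsilon)m.$$

We have $|\pi|\ge N^{-8}>2^{-\sqrt N}+2^{-\eta N}$. By Lemma 9, some s ∈ supp π satisfies (5). Put w = F(s).

*Step 3: force this color.* By (6), there is a flow on $(T_w)_{\sigma s}$ of mass greater than $2^{-2m}$. By Lemma 7, we can pad it to a flow spread on a level L′ ≥ (N + L)². The padded flow is still supported on $(T_w)_{\sigma s}$, and its mass exceeds

$$c_02^{-2m}>2^{-\eta L}+2^{-\eta(N+L)}.$$

Apply Lemma 9 to this flow and the condition (σs,B), for which $\operatorname{cap}(B_{\sigma s})\le2^{-\eta L}$. We obtain an extension (σst,B) with $\sigma st\in T_w$. It satisfies (ii). ∎

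### 4.5 Proof of Theorem 1(b)

By counting, there is a rich node σ of level $N_0$. Start with the condition (σ,∅). Apply Lemma 11 in turn to every pair (Φ,1/i), where Φ is a Turing functional and i ≥ 1, and lengthen the stem at each step. Let (x,y) be the union of the stems.

Every prefix of (x,y) longer than $N_0$ is safe. For k ≤ n, symmetry of information gives

$$I(x{\restriction}n:y{\restriction}k),\ I(x{\restriction}k:y{\restriction}n)\le I_n+O(\log n).$$

The margin $\sqrt n/2$ absorbs this error, as well as the passage from K to C and from pairs to concatenations. Hence (x,y) is a (τ,α)-pair.

No prefix of (x,y) belongs to a set B used in the construction. Otherwise the stem of a later condition would belong to that condition's own set B, which is impossible.

Suppose $z=\Phi^{x\oplus y}$ is total. Then every $D_m$ contains a prefix of (x,y), so alternative (i) never occurred for Φ. By alternative (ii), for every i the sequence z has a prefix w with |w| ≥ i and K(w) ≤ (ρ + 2/i)|w|. Therefore dim z ≤ ρ. ∎

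## References

1. C. Calude and M. Zimand. Algorithmically independent sequences. DLT 2008; arXiv:0802.0487.
2. B. Chor and O. Goldreich. Unbiased bits from sources of weak randomness and probabilistic communication complexity. *SIAM J. Comput.* 17 (1988).
3. L. Fortnow, J. Hitchcock, A. Pavan, N. V. Vinodchandran and F. Wang. Extracting Kolmogorov complexity with applications to dimension zero-one laws. ICALP 2006.
4. N. Greenberg and J. S. Miller. Diagonally non-recursive functions and effective Hausdorff dimension. *Bull. London Math. Soc.* 43 (2011).
5. M. Khan and J. S. Miller. Forcing with bushy trees. arXiv:1503.08870.
6. X. Li. Asymptotically optimal two source extractors for arbitrary constant entropy rate. arXiv:2611.32086 (2026).
7. J. S. Miller. Extracting information is hard: a Turing degree of non-integral effective Hausdorff dimension. *Adv. Math.* 226 (2011).
8. M. Zimand. Two sources are better than one for increasing the Kolmogorov complexity of infinite sequences. CSR 2008; arXiv:0705.4658.
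9. M. Zimand. Extracting the Kolmogorov complexity of strings and sequences from sources with limited independence. STACS 2009, 697–708; arXiv:0902.2141.
10. M. Zimand. Impossibility of independence amplification in Kolmogorov complexity theory. MFCS 2010; arXiv:1006.0701.
11. M. Zimand. Possibilities and impossibilities in Kolmogorov complexity extraction. arXiv:1104.0872 (2011).
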